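# The greatest common divisor of the Rankin–Selberg integrals for orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelbart and Piatetski-Shapiro proposed to obtain the local L-factor of SO(N) × GL(r) as the greatest common divisor of Rankin–Selberg integrals. We settle this problem over p-adic fields, in all ranks. The gcd equals Shahidi's L-factor for every generic representation π of SO(N) and every unitary generic representation τ of GL(r). For non-unitary τ the equality can fail, and we give a larger class of sections for which it always holds. We also characterize the exceptional poles by periods.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$ with residue field of order $q$, and put $\nu=|\det|$. We treat two cases together, for every $r\ge1$.

| case | $G$ | $H$ | $R$ |
|---|---|---|---|
| odd | split $\mathrm{SO}_{2n+1}(F)$, $n\ge1$ | split $\mathrm{SO}_{2r}(F)$ | $\wedge^2$ |
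| even | quasi-split $\mathrm{SO}_{2n}(F)$, $n\ge2$ | split $\mathrm{SO}_{2r+1}(F)$ | $\mathrm{Sym}^2$ |

Let $\pi$ and $\tau$ be irreducible generic representations of $G$ and $\mathrm{GL}_r(F)$. Write
$$\tau=\delta_1\nu^{e_1}\times\dots\times\delta_k\nu^{e_k},\qquad e_1\ge\dots\ge e_k,$$
with unitary discrete series $\delta_i$. Let $L(s,\pi\times\tau)$ and $L(s,\tau,R)$ be Shahidi's L-factors [Sh2].

The Rankin–Selberg integrals $\Psi(W,f_s)$ of [GP, Gi, So1, K2] pair a Whittaker function $W$ of $\pi$ with a section $f_s$ of
$$I(\tau,s)=\mathrm{Ind}_Q^H(\tau\nu^{s-1/2}),$$
where $Q$ is a Siegel parabolic subgroup. A section is *holomorphic* if it is a $\mathbb C[q^{\pm s}]$-combination of flat sections. Following Piatetski-Shapiro and Rallis, a section is *good* if it is holomorphic, or is the image of a holomorphic section under the normalized intertwining operator $M^*(\tau^\vee,1-s)$.

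The integrals of these two classes of sections span fractional ideals $\mathcal I^{\rm hol}\subset\mathcal I^{\rm good}$ of $\mathbb C[q^{\pm s}]$ containing $1$. Let $L^{\rm hol}(s,\pi\times\tau)$ and $L^{\rm RS}(s,\pi\times\tau)$ be the Euler factors generating them. The gcd problem asks whether $L^{\rm RS}=L$. It goes back to [GP, p. 136]; see [K2, §1].

### Previous results

- The Rankin–Selberg γ-factors equal Shahidi's, by Soudry [So1, So2] and Kaplan [K2, K3]. This does not determine $L^{\rm RS}$, because poles can cancel in a γ-factor.
- In the even case Kaplan [K1, K2] proved $L^{\rm RS}=L$ when both π and τ are tempered. He assumed a holomorphy property of intertwining operators, since proved by Luo [Lu].
- For tempered τ and most π, Kaplan also showed under that assumption that all poles of $L$ occur. His upper bounds for non-tempered data allow additional poles from intertwining operators. He notes that his methods adapt to the odd case.
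- The equality for all generic representations is known in low rank. See Takloo-Bighash [TB] for $\mathrm{SO}_5\times \mathrm{GL}_1$, and Cheng [Ch] and Loeffler [Lo], building on work of Soudry, for $\mathrm{SO}_5\times\mathrm{GL}_2$.

### New results

**Theorem A.** For all irreducible generic $\pi$ and $\tau$,
$$\frac{L(s,\pi\times\tau)}{L(2s,\tau,R)}\ \in\ \mathcal I^{\rm hol}\ \subset\ \mathcal I^{\rm good}\ \subset\ L(s,\pi\times\tau)\,\mathbb C[q^{\pm s}].$$

Thus the quotient familiar from the unramified computation is a finite sum of integrals for arbitrary ramification, and no additional poles ever occur.

Call a section *extended* if it is a sum of images, under normalized intertwining operators, of holomorphic sections induced from $\bigotimes_i\delta_i\nu^{e_i+s-1/2}$. Here we allow every parabolic subgroup with the given Levi factor, whereas good sections use only two. The operators are defined in §4. This class of sections does not depend on π.

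**Theorem B.**

1. If $L(2s,\tau,R)$ and $L(2-2s,\tau^\vee,R)$ have no common pole, then $L^{\rm RS}(s,\pi\times\tau)=L(s,\pi\times\tau)$ for every generic $\pi$. This holds whenever $e_1-e_k<1$, and in particular for every unitary $\tau$.
2. The bound $1$ is sharp. For $G=\mathrm{SO}_{2n+1}$ with $n\ge2$ and $r=4$, there are pairs with $e_1-e_k=1$ and $L^{\rm RS}\ne L$.
3. For all generic $\pi$ and $\tau$, the integrals of extended sections span exactly $L(s,\pi\times\tau)\,\mathbb C[q^{\pm s}]$.

Part 1 covers every finite component of a cuspidal automorphic representation of $\mathrm{GL}_r$, without assuming the Ramanujan conjecture.

By Theorem A, $L^{\rm ex}=L/L^{\rm hol}$ is an Euler factor. We call its poles *exceptional*. Given $s_0\in\mathbb C$, reorder and dualize the factors $\delta_i\nu^{e_i+s_0-1/2}$ so that they induce a standard module of $H$. The normalized operator from $I(\tau,s_0)$ to this standard module is well defined (§7). Let $C(\tau,s_0)$ be its cokernel.

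**Theorem C.** For all generic $\pi$ and $\tau$, the point $s_0$ is an exceptional pole if and only if $\pi\otimes C(\tau,s_0)$ has a nonzero Bessel functional. Moreover
$$\frac{L^{\rm RS}(s,\pi\times\tau)}{L(s,\pi\times\tau)}\doteq\gcd\Big(L^{\rm ex}(s,\pi\times\tau)^{-1},\ L^{\rm ex}(1-s,\pi\times\tau^\vee)^{-1}\Big).$$

Throughout, $\doteq$ means equality up to a unit of the relevant Laurent polynomial ring.

### Method

The starting point is Weissauer's determination of the exceptional poles for split Bessel models of GSp(4) [We]. He regards coinvariants as a torsion-free module over a Laurent polynomial ring. He then uses the one-dimensionality of specializations to identify a normalized zeta integral at a point where it is hard to compute, and he matches exceptional poles with periods.

We use this idea over the ring of all unramified twists of the inducing data. The normalized integrals generate an ideal in this ring. At a standard module, multiplicity one makes the specialization of this ideal one-dimensional, so the ideal is locally principal. Non-vanishing can therefore be checked in codimension one, where tempered estimates and the functional equation decide it.

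Deformation of inducing data is also used in [CP], and formal zeta integrals in [JPSS, K2, Mo]. Groutides [Gr] computed such an ideal for the unramified toric period of $\mathrm{GL}_2$.

## 2. The integrals and the results we use

Write $G=\mathrm{SO}(V)$ and $H=\mathrm{SO}(V')$. The larger space decomposes as
$$V_{\rm large}=V_{\rm small}\perp Fv_{m+1}\perp(Z\oplus Z^*).$$
Here $v_{m+1}$ is anisotropic, and $Z,Z^*$ are isotropic with dual bases $v_i,v_i^*$ for $1\le i\le m$. Put $Z_i=\langle v_1,\dots,v_i\rangle$. Let $N$ be the unipotent radical of the stabilizer of the flag $(Z_i)$. For a nontrivial additive character ψ of $F$, put
$$\psi_N(u)=\psi\Big(\sum_{i=1}^m\langle uv_{i+1},v_i^*\rangle\Big).$$
A *Bessel functional* on a representation of $G\times H$ is a linear form that is $(N,\psi_N)$-equivariant and invariant under the diagonal $\mathrm{SO}(V_{\rm small})$.

Let $Q$ be the stabilizer of a maximal isotropic subspace $X\subset V'$. For a section $f$, let $f(h;\cdot)$ be the Whittaker function on $\mathrm{GL}(X)$ of the vector $f(h)$. Let $U_G,U_H$ be maximal unipotent subgroups, with generic characters chosen to make the following integrands invariant. Written without matrices, the integrals are as follows.

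**(S)** If $\dim V'<\dim V$, take the Borel subgroup of $G$ adapted to $X\subset X\oplus Z$. View $\mathrm{Hom}(X,Z)$ as a lower unipotent subgroup of $\mathrm{GL}(X\oplus Z)$. Then
$$\Psi(W,f)=\int_{U_H\backslash H}\int_{\mathrm{Hom}(X,Z)}W(xh)f(h;1)\,dx\,dh .$$

**(L)** If $\dim V'>\dim V$, write $V=Y\oplus V_0\oplus Y^*$ with $Y$ isotropic and $\dim V_0\in\{1,2\}$. Take $X=Y\oplus F\varepsilon\oplus Z^*$, ordered in this way, where $\varepsilon\in v_{m+1}+V_0$ is isotropic. Then
$$\Psi(W,f)=\int_{U_G\backslash G}W(g)\int_{(N\cap Q)\backslash N}f(ug;1)\psi_N(u)^{-1}\,du\,dg .$$

For other Siegel parabolic subgroups we transport Ψ by conjugation. In the odd case there are two conjugacy classes of them. They are exchanged by conjugation with an element of $\mathrm O(V_{\rm small})$ of determinant $-1$. This preserves $(N,\psi_N)$ and is inner on $G$, so it transports Ψ to the other class.

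We use the following known results.

**(F1)** [GP, Gi, So1, K2, K3] Let π and τ have finite length and one-dimensional spaces of Whittaker functionals, and let τ have a central character. Then Ψ converges absolutely for $\mathrm{Re}\,s\gg0$, is rational in $q^{-s}$, and is a Bessel functional. The constant $1$ is a sum of integrals of holomorphic sections.

**(F2)** [So1, So2, K2, K3] Let $M^*(\tau,s):I(\tau,s)\to I(\tau^\vee,1-s)$ be the standard intertwining operator multiplied by Shahidi's local coefficient. For irreducible generic π and τ,
$$\frac{\Psi(W,M^*(\tau,s)f_s)}{L(1-s,\pi\times\tau^\vee)}\doteq\frac{\Psi(W,f_s)}{L(s,\pi\times\tau)},$$
with a unit independent of $W$ and $f_s$.

**(F3)** [MW, Prop. 1.3] Call $\sigma_1\nu^{b_1}\times\dots\times\sigma_l\nu^{b_l}\rtimes\sigma_0$ a *standard module* if the $\sigma_j$ are irreducible tempered and $b_1\ge\dots\ge b_l\ge0$. The tensor product of standard modules of $G$ and $H$ has at most a one-dimensional space of Bessel functionals, even if it is reducible. Indeed, [MW] reduces this to irreducible representations, where it is the multiplicity one theorem [AGRS, GGP, Wa]. This part of [MW] does not use the local Langlands correspondence.

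**(F4)** L-factors of tempered data have no poles in $\mathrm{Re}\,s>0$ [CSh, §4]. On the maximal torus, a Whittaker function is supported where all simple roots are bounded [CS]. For a tempered representation it is $O\big(\delta_B(t)^{1/2}(1+\log\|t\|)^c\big)$ for some $c$ [LM, De]. For a supercuspidal representation of $G$ it has compact support modulo $U_G$ [CS].

**(F5)** In a family induced from unramified twists of irreducible generic data, the Jacquet–Whittaker functional is polynomial in the parameters and is nonzero at every point [CS, Sh1].

## 3. The integrals in families

By Muić [Mu], we may write
$$\pi=\sigma_1\nu^{b_1}\times\dots\times\sigma_l\nu^{b_l}\rtimes\pi_0,\qquad b_1\ge\dots\ge b_l>0,$$
with unitary discrete series $\sigma_j$ and tempered generic $\pi_0$. Put
$$\mathcal O=\mathbb C[q^{\pm y_1},\dots,q^{\pm y_l},q^{\pm z_1},\dots,q^{\pm z_k}].$$
Let $K$ be its fraction field and $\mathbb T$ the corresponding complex torus. The real parts of the $y_j$ and $z_i$ are well defined on $\mathbb T$. Replacing $b_j$ by $y_j$ gives an $\mathcal O[G]$-module $\pi_y$.

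A *chamber* is a list $w=(u_1,\dots,u_k)$ obtained from $\mathbf 1=(z_1,\dots,z_k)$ by a permutation and sign changes. Put $w^*=(-u_k,\dots,-u_1)$.

Write $X=\bigoplus X_i$ according to the ranks of the $\delta_i$, and choose dual isotropic subspaces $X_i^*$. For $u=z_i$ put $(\delta_u,X_u)=(\delta_i,X_i)$. For $u=-z_i$ put $(\delta_u,X_u)=(\delta_i^\vee,X_i^*)$. Let $P_w\subset H$ be the stabilizer of the flag $X_{u_1}\subset X_{u_1}\oplus X_{u_2}\subset\cdots$, and define
$$I_w=\mathrm{Ind}_{P_w}^H\Big(\bigotimes_i\delta_i\nu^{z_i}\Big),\qquad \mathcal V_w=\pi_y\otimes_{\mathcal O}I_w .$$
Thus $I_w$ is induced from $\tau_w=\delta_{u_1}\nu^{u_1}\times\dots\times\delta_{u_k}\nu^{u_k}$ on a Siegel parabolic subgroup. Put
$$L_w=\prod_{u\in w}\Big[L(\tfrac12+u,\pi_0\times\delta_u)\prod_jL(\tfrac12+u+y_j,\sigma_j\times\delta_u)\,L(\tfrac12+u-y_j,\sigma_j^\vee\times\delta_u)\Big].$$

Let $A_w=\mathbb C[q^{\pm y_j},q^{\pm(u_a-u_1)}]$. With $s=\frac12+u_1$ and $\xi=q^{-s}$ we have $\mathcal O=A_w[\xi^{\pm1}]$. A *$w$-line* is a fibre of $\mathbb T\to\operatorname{Spec}A_w$. On a $w$-line, $\pi_y$ is constant and $I_w$ restricts to the holomorphic sections of some $I(\tau',s)$. Note that $A_{w^*}=A_w$.

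Finally, put
$$S_w=\{x\in\mathbb T:\ \mathrm{Re}\,y_j=0\text{ for all }j,\quad \mathrm{Re}\,u_1=\dots=\mathrm{Re}\,u_k\ge0\}.$$

**Lemma 1.**

(a) There is an $\mathcal O$-linear Bessel functional $\Psi_w:\mathcal V_w\to K$ whose restriction to every $w$-line is the Rankin–Selberg integral. In lowest terms, each value is $\phi/\eta$ with $\phi\in\mathcal O$ and $\eta\in1+\xi A_w[\xi]$.

(b) These restrictions have no poles at points of $S_w$.

(c) If π is supercuspidal, then $\mathcal I^{\rm hol}=\mathbb C[q^{\pm s}]$.

*Proof.* Let $\delta_G$ and $\delta_{\rm GL}$ be the modulus characters of the Borel subgroups of $G$ and $\mathrm{GL}_r$. We first show that, simultaneously on all $w$-lines, the integral of a fixed element of $\mathcal V_w$ is a finite $\mathcal O$-combination of integrals
$$\int_T\chi(t)\,W_1(t)\,W_2(d(t))\,\delta_G(t)^{-1/2}\delta_{\rm GL}(d(t))^{-1/2}\,|\det d(t)|^s\,dt.\tag{1}$$
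Here $T$ is a torus of $G$, and $d(t)\in\mathrm{GL}_r$ is diagonal. The Whittaker functions $W_1,W_2$ take values in $A_w$, by (F5). The function χ is bounded, locally constant and independent of the parameters.

The exponents in (1) will follow from the formulas
$$\delta_Q=|\det|^{\dim V'-r-1},\qquad \delta_G(a)=\prod_i|a_i|^{\dim V-2i},\qquad \delta_{\rm GL}(d)=\prod_i|d_i|^{r+1-2i}.$$

*Case (S).* Let $T$ be the diagonal torus of $\mathrm{GL}(X)$, and let $d(t)=t$. Apply the Iwasawa decomposition of $H$ and move $t$ to the left of $x$. The Jacobian is $|\det t|^{-m}$.

By (F4), on the support of the integrand all diagonal Iwasawa coordinates of $tx\in\mathrm{GL}(X\oplus Z)$ are bounded. The product of the last $m$ of them has the same absolute value as the norm of the wedge of the last $m$ rows $(x,1_m)$. That norm is at least $\|x\|$. Hence $x$ stays in a fixed compact set. Since $\dim V=\dim V'+2m+1$, we have
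$$\delta_Q(t)^{-1/2}\delta_{\rm GL}(t)^{-1}|\det t|^{s-1/2-m}=\delta_G(t)^{-1/2}\delta_{\rm GL}(t)^{-1/2}|\det t|^s .$$
This gives (1).

*Case (L).* Identify $Q\backslash H$ with a variety of maximal isotropic subspaces $X'$. Let Ω be the open subset where $X'\cap Z=0$. We claim that we may assume $f$ to be supported in Ω.

Suppose $X'\notin\Omega$. Choose $i\le m$ maximal such that $X'$ contains a vector $\zeta\in v_i+Z_{i-1}$. Then $v_{i+1}\notin X'+Z_i$: this follows from maximality if $i<m$, and from anisotropy if $i=m$. For $\theta\in(X'+Z_i)^\perp$ consider
$$E_\theta(v)=v+\langle v,\theta\rangle\zeta-\langle v,\zeta\rangle\theta-\tfrac12\langle\theta,\theta\rangle\langle v,\zeta\rangle\zeta .$$
It lies in $N$ and in the unipotent radical of the stabilizer of $X'$. Also $\psi_N(E_\theta)=\psi(\langle v_{i+1},\theta\rangle)$, which is not identically $1$.

So no $N$-orbit outside Ω carries an $(N,\psi_N)$-equivariant distribution. By [BZ, Thm. 6.9], every element of $I_w$ is a section supported in Ω plus a sum of terms $uf'-\psi_N(u)f'$. The integral kills these terms, which proves the claim.

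The $N$-orbits in Ω are the fibres of $X'\mapsto((X'\cap Z^\perp)+Z)/Z$, so they are closed in Ω. Also Ω is stable under $H_0=\mathrm{SO}(V\perp Fv_{m+1})$. Hence $u\mapsto f(uh)$ has compact support modulo $N\cap Q$, uniformly for $h$ in a compact subset of $H_0$.

Let $T$ be the product of the diagonal torus of $\mathrm{GL}(Y)$ and $\mathrm{SO}(V_0)$. For $t=(a,t_0)\in T$, take an Iwasawa decomposition $t_0=p_0k_0$ in $\mathrm{SO}(V_0\perp Fv_{m+1})$, with $p_0\varepsilon=b\varepsilon$ and $p_0$ locally constant in $t_0$. In the odd case $t_0=p_0=1$. We have
$$|b|^{-1}\asymp\|t_0^{-1}\varepsilon\|\asymp\|t_0\|.$$
The element $p=ap_0$ lies in $Q$, normalizes $N$, and acts on $X$ by $d(t)=\mathrm{diag}(a,b,1_m)$.

Apply the Iwasawa decomposition of $G$ and substitute $u=pu'p^{-1}$. Then $u'$ stays in a fixed compact set. The Jacobian is the absolute determinant of $p$ on $Z\otimes\big((V\perp Fv_{m+1})/(Y\oplus F\varepsilon)\big)$, which is $|\det d|^{-m}$. Since $\dim V'=\dim V+2m+1$, we have
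$$\delta_G(t)^{-1}\delta_Q(p)^{1/2}|\det d|^{s-1/2-m}=\delta_G(t)^{-1/2}\delta_{\rm GL}(d)^{-1/2}|\det d|^s .$$
This gives (1) again.

*Consequences of (1).* By (F4), all entries of $d(t)$ are bounded on the support. Thus the part of the support where $|\det d(t)|=q^{-j}$ is compact, is empty for $j\ll0$, and satisfies $\log\|t\|=O(1+|j|)$. So (1) is a formal series in $A_w((\xi))$.

On a line meeting $S_w$, both Whittaker functions are tempered. By (F4) the coefficients of the series grow at most polynomially, so it converges for $\mathrm{Re}\,s>0$. This proves (b). If π is supercuspidal, the series is finite. Together with (F1), this proves (c).

For (a), multiply the series by a power of ξ to obtain $\Phi=\sum_{j\ge0}a_j\xi^j$. By (F1), the Hankel matrix $(a_{i+j})$ has finite rank at every complex point of $\operatorname{Spec}A_w$. An irreducible complex variety is not a countable union of proper closed subsets. So the rank is bounded, and Φ is rational.

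Write $\Phi=\phi/\eta$ with $\phi,\eta\in A_w[\xi]$ coprime. Then η is primitive, because $\phi=\eta\Phi$. There are $\alpha,\beta\in A_w[\xi]$ and $0\ne c\in A_w$ with
$$c=\alpha\phi+\beta\eta=\eta\,(\alpha\Phi+\beta).$$
Every prime of $A_w$ remains prime in $A_w[[\xi]]$, so $c$ divides $\alpha\Phi+\beta$. Hence $\eta(0)$ is a unit, and we may take it to be $1$. (This is Fatou's argument.) Linearity and equivariance hold because they hold on every line. ∎

## 4. Intertwining operators

Let $T_{w'|w}:I_w\otimes K\to I_{w'}\otimes K$ be the standard intertwining operator, scaled so that it preserves the Jacquet–Whittaker functionals. The scaling factor is by definition Shahidi's local coefficient. We have
$$T_{w''|w'}T_{w'|w}\doteq T_{w''|w}.$$
On each $w$-line, $T_{w^*|w}$ restricts to $M^*$ up to a unit.

For $w=(u_1,\dots,u_k)$, call the linear forms $u_a\pm u_b$ ($a<b$) and $2u_a$ the *$w$-positive roots*. These form a positive system of type $C_k$. Put
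$$L_{u+u'}=L(1+u+u',\delta_u\times\delta_{u'})\quad(u'\ne\pm u),\qquad L_{2u}=L(1+2u,\delta_u,R).$$
By (F4), $L_\alpha$ has poles only where $\mathrm{Re}\,\alpha\le-1$.

**Lemma 2.** The operator $\big(\prod_\alpha L_\alpha^{-1}\big)T_{w'|w}$ maps $I_w$ into $I_{w'}$. Here α runs over the roots that are $w'$-positive and $w$-negative.

*Proof.* This follows from the Casselman–Shahidi conjecture proved by Luo [Lu]. We include the short argument for the case needed here, using one of his factorizations.

Using a minimal gallery, we may assume that $w$ and $w'$ are adjacent. Then $T_{w'|w}$ is induced from a multiple of one of the following standard operators $J(\lambda)$.

(i) $\delta\nu^u\times\delta'\nu^{u'}\to\delta'\nu^{u'}\times\delta\nu^u$. Put $\lambda=u-u'$ and $\ell(\lambda)=L(\lambda,\delta\times\delta'^\vee)$.

(ii) $\delta\nu^u\rtimes1\to\delta^\vee\nu^{-u}\rtimes1$. Put $\lambda=2u$ and $\ell(\lambda)=L(\lambda,\delta,R)$.

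By [Sh2, Thm. 3.5], the multiple is $L_{-\lambda}/\ell(\lambda)$ up to a unit. So we must show that $J/\ell$ is entire. For $\mathrm{Re}\,\lambda>0$ the integral defining $J$ converges. On $\mathrm{Re}\,\lambda=0$ the operator $J(\lambda)\ell(1+\lambda)/\ell(\lambda)$ is holomorphic [Sh2, Thm. 7.9], and $\ell(1+\lambda)$ is finite and nonzero. It remains to treat $\mathrm{Re}\,\lambda<0$.

In case (i), the target embeds in its Whittaker model [JS]. The normalized operator preserves Whittaker functions, and these are entire. So the leading coefficient at a pole would vanish, and there is no pole.

In case (ii), let δ be attached to a unitary supercuspidal ρ and a segment of length $h$. We use induction on $h$. For $h=1$, $J$ has no poles off the imaginary axis [CSh, Thm. 5.1]. For $h>1$, embed
$$\delta\nu^u\hookrightarrow\delta^-\nu^{u+1/2}\times\rho\nu^{u-(h-1)/2},$$
where $\delta^-$ has length $h-1$. Then $J$ is the restriction of a product of three operators. By induction and case (i), their poles are bounded by
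$$L(\lambda-h+1,\rho,R),\qquad L(\lambda,\rho\times\rho),\qquad L(\lambda+1,\delta^-,R).$$
The first two factors have no poles in $\mathrm{Re}\,\lambda<0$. By [Sh3, Prop. 8.1],
$$L(\lambda,\delta,R)=\prod_{j=0}^{h-1}L(\lambda+h-1-j,\rho,R_j),$$
where $R_0=R$ and the $R_j$ alternate between $\wedge^2$ and $\mathrm{Sym}^2$. The third factor above is this product with its last term omitted. Hence $J/\ell$ has no pole. ∎

## 5. Codimension one

Put $\Lambda_w=\Psi_w/L_w$. For a prime divisor $D\subset\mathbb T$ and a $K$-valued functional Λ, let $v_D(\Lambda)$ be the infimum of the orders along $D$ of its values.

A *very general* point of an irreducible variety is one outside a suitable countable union of proper closed subsets. Each $\mathcal V_w$ has countable dimension. So all values of a $K$-valued functional are regular at a very general point of $\mathbb T$. If $v_D(\Lambda)\ge0$, the same holds at a very general point of $D$.

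Any two $K$-valued $\mathcal O$-linear Bessel functionals on $\mathcal V_w$ are proportional. Otherwise they would stay independent at a very general point. Such a point can be chosen in the nonempty analytic open set where both fibres are standard modules, contradicting (F3). Hence
$$\Lambda_{w'}\circ T_{w'|w}=c_{w'|w}\Lambda_w,\qquad c_{w'|w}\in K^\times,\tag{2}$$
and $c_{w''|w}\doteq c_{w''|w'}c_{w'|w}$.

**Proposition 3.**

(a) $\Lambda_w$ takes values in $\mathcal O$.

(b) $v_D(\Lambda_w)=0$, unless $D$ has the form $q^u=\text{const}$ for some $u\in w$, with $\mathrm{Re}\,u\le-\frac12$ on $D$.

(c) Every $c_{w'|w}$ is a unit of $\mathcal O$.

*Proof.* **Step 1: $v_D(\Psi_w)\le0$ for every $D$.** Otherwise all values of $\Psi_w$ would be regular and zero at a very general point of $D$. Restricting to the $w$-line through that point contradicts (F1).

**Step 2: vertical divisors.** Call $D$ *vertical* if it is a union of $w$-lines, and *horizontal* otherwise. These notions are the same for $w$ and $w^*$. If $D$ is vertical, then $v_D(L_w)=0$, and $v_D(\Psi_w)\ge0$ by Lemma 1(a). By Step 1, $v_D(\Lambda_w)=0$.

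**Step 3: horizontal divisors.** On a general $w$-line, $\pi_y$ and $\tau_w$ are irreducible. By (F2), $c_{w^*|w}$ has no zero or pole on such a line. Therefore
$$v_D(c_{w^*|w})=0\quad\text{for every horizontal }D.\tag{3}$$

A horizontal divisor $D$ is dominant and generically finite over $\operatorname{Spec}A_w$. The maximal compact subgroup of that torus is Zariski dense, and its preimage in $\mathbb T$ is $S_w\cup S_{w^*}$. Since $D$ is irreducible, one of $D\cap S_w$ and $D\cap S_{w^*}$ is Zariski dense in $D$.

Suppose that $D\cap S_w$ is dense. If a value $\phi/\eta$ of $\Psi_w$, in lowest terms, had a pole along $D$, we could choose $x\in D\cap S_w$ with $\phi(x)\ne0$. Its restriction to the $w$-line through $x$ would have a pole at $x$, contradicting Lemma 1(b). So $v_D(\Psi_w)=0$ by Step 1. Also $v_D(L_w)=0$ by (F4). Hence $v_D(\Lambda_w)=0$.

Suppose instead that $D\cap S_{w^*}$ is dense. The preceding paragraph gives $v_D(\Lambda_{w^*})=0$. By Lemma 2, $T_{w^*|w}$ is regular on $S_{w^*}$, because all $w^*$-positive roots have nonnegative real part there. So it is regular along $D$. Now (2) and (3) give $v_D(\Lambda_w)\ge0$.

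We have shown that $v_D(\Lambda_w)\ge0$ for all $D$. Since $\mathcal O$ is a unique factorization domain, this proves (a).

**Step 4: proof of (b).** Suppose $v_D(\Lambda_w)>0$. Then we are in the last case of Step 3, so $v_D(\Lambda_{w^*})=0$. By (2) and (3), $T_{w|w^*}$ has a pole along $D$. By Lemma 2, $D$ has one of the forms
$$q^{u_a+u_b}=\text{const}\ \ (a\ne b),\qquad\text{or}\qquad q^{u_a}=\text{const}\ \text{ with }\mathrm{Re}\,u_a\le-\tfrac12 .$$
By Step 1, $D$ is also a polar divisor of $L_w$. Those have the form $q^u=\text{const}$ or $q^{u\pm y_j}=\text{const}$. This excludes the first form and proves (b).

**Step 5: proof of (c).** Fix $D$. If $D$ has the form $q^{z_i}=\text{const}$, choose $u=\pm z_i$ with $\mathrm{Re}\,u\ge0$ on $D$, and let $\mathcal C$ be the set of chambers containing $u$. Otherwise let $\mathcal C$ be the set of all chambers. By (b), $v_D(\Lambda_w)=0$ for all $w\in\mathcal C$.

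Any two chambers of $\mathcal C$ are joined within $\mathcal C$ by steps $w\to w'$ of the following two kinds.

- *Exchange two adjacent entries.* Up to a unit, $T_{w'|w}$ is induced from the operator $\tau_w\to\tau_{w'}$ that preserves Whittaker functions. So it preserves the integral up to a unit. Since $L_w=L_{w'}$, the factor $c_{w'|w}$ is a unit.
- *Change the sign of the last entry $u'$, where $q^{u'}$ is not constant on $D$.* By Lemma 2, $T_{w'|w}$ and its inverse are regular along $D$. Hence $v_D(c_{w'|w})=v_D(\Lambda_{w'})-v_D(\Lambda_w)=0$.

If $w\notin\mathcal C$, then $w^*\in\mathcal C$ and $D$ is horizontal for $w$, so (3) applies. Thus $v_D(c_{w'|w})=0$ for all $w,w'$. Since $D$ was arbitrary, (c) follows. ∎

## 6. Non-vanishing on standard modules

By Proposition 3(a), $\Lambda_w$ specializes at each $x\in\mathbb T$ to a Bessel functional $\Lambda_w(x)$ on the fibre of $\mathcal V_w$.

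**Proposition 4.** Suppose that at $x$ we have
$$\mathrm{Re}\,y_1\ge\dots\ge\mathrm{Re}\,y_l\ge0,\qquad \mathrm{Re}\,u_1\ge\dots\ge\mathrm{Re}\,u_k\ge0 .$$
Then $\Lambda_w(x)\ne0$, and it spans the space of Bessel functionals on the fibre.

*Proof.* Let $\mathfrak m\subset\mathcal O$ be the maximal ideal of $x$, and let $\mathfrak a=\Lambda_w(\mathcal V_w)$. This is a nonzero ideal of $\mathcal O$. The surjection
$$\mathcal V_w/\mathfrak m\mathcal V_w\longrightarrow\mathfrak a/\mathfrak m\mathfrak a$$
embeds the dual of $\mathfrak a/\mathfrak m\mathfrak a$ in the space of Bessel functionals on the fibre. The fibre is a tensor product of standard modules. So (F3) gives $\dim\mathfrak a/\mathfrak m\mathfrak a\le1$.

By Nakayama's lemma, $\mathfrak a\mathcal O_{\mathfrak m}$ is principal. If it were a proper ideal, a prime factor of its generator would give a divisor $D$ through $x$ with $v_D(\Lambda_w)>0$. By Proposition 3(b), some $u\in w$ would have $\mathrm{Re}\,u\le-\frac12$ at $x$, contrary to the hypothesis.

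Hence $\mathfrak a\not\subset\mathfrak m$, which means that $\Lambda_w(x)\neq0$. It spans by (F3). ∎

## 7. Proofs of the theorems

Let $\mathcal L$ be the $\mathbf 1$-line given by $y_j=b_j$ and $z_i=e_i+s-\frac12$. On $\mathcal L$, the module $\mathcal V_{\mathbf 1}$ restricts onto the tensor product of π with the holomorphic sections of $I(\tau,s)$. By the definition of Shahidi's factors through Langlands data, $L_{\mathbf 1}$ restricts to $L(s,\pi\times\tau)$.

Let $\mathfrak a_w\subset\mathbb C[q^{\pm s}]$ be the restriction to $\mathcal L$ of the ideal $\Lambda_w(\mathcal V_w)$. Then
$$\mathcal I^{\rm hol}=L(s,\pi\times\tau)\,\mathfrak a_{\mathbf 1}.$$
Every point of $\mathcal L$ satisfies the hypothesis of Proposition 4 for some $w$. Therefore
$$\sum_w\mathfrak a_w=\mathbb C[q^{\pm s}].\tag{4}$$

Let $E\in\mathcal O$ be the product of $L_\alpha^{-1}$ over all $\mathbf 1$-positive roots. For $i<j$, the factor attached to $z_i-z_j$ is a nonzero constant on $\mathcal L$, because $e_i\ge e_j$. The remaining factors give
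$$E|_{\mathcal L}\doteq L(2s,\tau,R)^{-1}.$$
By Lemma 2, $E\,T_{\mathbf 1|w}$ maps $\mathcal V_w$ into $\mathcal V_{\mathbf 1}$. By Proposition 3(c),
$$\Lambda_{\mathbf 1}\circ(E\,T_{\mathbf 1|w})\doteq E\,\Lambda_w.\tag{5}$$

**Proof of Theorem B(3).** Since $E|_{\mathcal L}\ne0$, each $T_{\mathbf 1|w}$ restricts to a rational operator on $\mathcal L$. The extended sections are the elements of $\sum_wT_{\mathbf 1|w}(I_w|_{\mathcal L})$. By (5), their integrals span $L(s,\pi\times\tau)\sum_w\mathfrak a_w$. Now apply (4). ∎

**Proof of Theorem A.** Good sections are extended, so Theorem B(3) gives the last inclusion. By (5), $E|_{\mathcal L}\,\mathfrak a_w\subset\mathfrak a_{\mathbf 1}$ for all $w$. By (4), it follows that $L(2s,\tau,R)^{-1}\in\mathfrak a_{\mathbf 1}$. ∎

**Proof of Theorem C.** Let $x\in\mathcal L$ correspond to $s_0$, and choose $w$ as in Proposition 4. By Lemma 2, $T_{w|\mathbf 1}$ is regular at $x$. Its cokernel there is $C(\tau,s_0)$.

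The point $s_0$ is exceptional if and only if $\Lambda_{\mathbf 1}(x)=0$. By Proposition 3(c), $\Lambda_{\mathbf 1}(x)$ is a nonzero multiple of $\Lambda_w(x)\circ T_{w|\mathbf 1}(x)$. So $s_0$ is exceptional if and only if $\Lambda_w(x)$ factors through $\pi\otimes C(\tau,s_0)$. By Proposition 4, $\Lambda_w(x)$ is nonzero and spans all Bessel functionals on the fibre. This proves the first assertion.

Now apply (F2) to $(\tau^\vee,1-s)$. It shows that the integrals of the sections $M^*(\tau^\vee,1-s)f$, with $f$ holomorphic, generate
$$L(s,\pi\times\tau)\,L^{\rm ex}(1-s,\pi\times\tau^\vee)^{-1}\,\mathbb C[q^{\pm s}].$$
Adding $\mathcal I^{\rm hol}$ gives the gcd formula. ∎

**Proof of Theorem B(1).** By Theorem A, every pole of $L^{\rm ex}(s,\pi\times\tau)$ is a pole of $L(2s,\tau,R)$. Likewise every pole of $L^{\rm ex}(1-s,\pi\times\tau^\vee)$ is a pole of $L(2-2s,\tau^\vee,R)$. The gcd formula of Theorem C gives the first assertion.

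By (F4), the poles of $L(2s,\tau,R)$ lie in $\mathrm{Re}\,s\le-e_k$. Those of $L(2-2s,\tau^\vee,R)$ lie in $\mathrm{Re}\,s\ge1-e_1$. These regions are disjoint when $e_1-e_k<1$. For unitary generic τ we have $|e_i|<\frac12$ for all $i$ [Ta], so this condition holds. ∎

**Proof of Theorem B(2).** Choose pairwise non-isomorphic supercuspidal representations $\rho_1,\dots,\rho_n$ of $\mathrm{GL}_2(F)$ with trivial central character. Each $L(s,\rho_i,\wedge^2)$ has a pole at $0$. By Jiang and Soudry [JiS], there is therefore a generic supercuspidal representation π of $\mathrm{SO}_{2n+1}(F)$ whose twisted L-factors are those of $\rho_1\times\dots\times\rho_n$. Thus $\ell_i(s)=L(s,\pi\times\rho_i)$ has a simple pole at $0$, and is finite and nonzero at $1$.

Take $\tau=\rho_1\nu\times\rho_2$, which is irreducible and generic. Then
$$L(s,\pi\times\tau)=\ell_1(s+1)\,\ell_2(s),\qquad L(1-s,\pi\times\tau^\vee)=\ell_1(-s)\,\ell_2(1-s).$$
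Both have a simple pole at $s=0$. By Lemma 1(c), $L^{\rm ex}=L$ for both τ and $\tau^\vee$. By Theorem C, $L^{\rm RS}(s,\pi\times\tau)$ has no pole at $s=0$. Hence $L^{\rm RS}\neq L$. ∎

## References

- [AGRS] A. Aizenbud, D. Gourevitch, S. Rallis, G. Schiffmann, *Multiplicity one theorems*, Ann. of Math. 172 (2010).
- [BZ] I. Bernstein, A. Zelevinsky, *Representations of the group GL(n,F), where F is a non-archimedean local field*, Russian Math. Surveys 31 (1976).
- [Ch] Y. Cheng, *On the Rankin–Selberg L-factors for SO₅ × GL₂*, arXiv:2112.04311.
- [CP] J. Cogdell, I. Piatetski-Shapiro, *Derivatives and L-functions for GLₙ*, in Progr. Math. 323 (2017).
- [CS] W. Casselman, J. Shalika, *The unramified principal series of p-adic groups II*, Compositio Math. 41 (1980).
- [CSh] W. Casselman, F. Shahidi, *On irreducibility of standard modules for generic representations*, Ann. Sci. ENS 31 (1998).
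- [De] P. Delorme, *Formule de Plancherel pour les fonctions de Whittaker sur un groupe réductif p-adique*, Ann. Inst. Fourier 63 (2013).
- [GGP] W. T. Gan, B. Gross, D. Prasad, *Symplectic local root numbers, central critical L-values, and restriction problems in the representation theory of classical groups*, Astérisque 346 (2012).
- [Gi] D. Ginzburg, *L-functions for SOₙ × GLₖ*, J. reine angew. Math. 405 (1990).
- [GP] S. Gelbart, I. Piatetski-Shapiro, *L-functions for G × GL(n)*, in Lecture Notes in Math. 1254 (1987).
- [Gr] A. Groutides, *A note on toric periods in unramified families*, arXiv:2601.09418.
- [JiS] D. Jiang, D. Soudry, *The local converse theorem for SO(2n+1) and applications*, Ann. of Math. 157 (2003).
- [JPSS] H. Jacquet, I. Piatetski-Shapiro, J. Shalika, *Rankin–Selberg convolutions*, Amer. J. Math. 105 (1983).
- [JS] H. Jacquet, J. Shalika, *The Whittaker models of induced representations*, Pacific J. Math. 109 (1983).
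- [K1] E. Kaplan, *On the gcd of local Rankin–Selberg integrals for even orthogonal groups*, Compositio Math. 149 (2013).
- [K2] E. Kaplan, *On the local theory of Rankin–Selberg convolutions for SO₂ₗ × GLₙ*, thesis, arXiv:1506.05773.
- [K3] E. Kaplan, *Complementary results on the Rankin–Selberg gamma factors of classical groups*, J. Number Theory 146 (2015).
- [LM] E. Lapid, Z. Mao, *On the asymptotics of Whittaker functions*, Represent. Theory 13 (2009).
- [Lo] D. Loeffler, *On local zeta-integrals for GSp(4) and GSp(4) × GL(2)*, arXiv:2011.15106.
- [Lu] C. Luo, *Casselman–Shahidi's conjecture on normalized intertwining operators for groups of classical type*, arXiv:2112.03531.
- [Mo] G. Moss, *Interpolating local constants in families*, arXiv:1403.3914.
- [Mu] G. Muić, *A proof of Casselman–Shahidi's conjecture for quasi-split classical groups*, Canad. Math. Bull. 44 (2001).
- [MW] C. Mœglin, J.-L. Waldspurger, *La conjecture locale de Gross–Prasad pour les groupes spéciaux orthogonaux: le cas général*, Astérisque 347 (2012).
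- [Sh1] F. Shahidi, *On certain L-functions*, Amer. J. Math. 103 (1981).
- [Sh2] F. Shahidi, *A proof of Langlands' conjecture on Plancherel measures; complementary series for p-adic groups*, Ann. of Math. 132 (1990).
- [Sh3] F. Shahidi, *Twisted endoscopy and reducibility of induced representations for p-adic groups*, Duke Math. J. 66 (1992).
- [So1] D. Soudry, *Rankin–Selberg convolutions for SO₂ₗ₊₁ × GLₙ: local theory*, Mem. Amer. Math. Soc. 105, no. 500 (1993).
- [So2] D. Soudry, *Full multiplicativity of gamma factors for SO₂ₗ₊₁ × GLₙ*, Israel J. Math. 120 (2000).
- [Ta] M. Tadić, *Classification of unitary representations in irreducible representations of general linear group (non-archimedean case)*, Ann. Sci. ENS 19 (1986).
- [TB] R. Takloo-Bighash, *L-functions for the p-adic group GSp(4)*, Amer. J. Math. 122 (2000).
- [Wa] J.-L. Waldspurger, *Une variante d'un résultat de Aizenbud, Gourevitch, Rallis et Schiffmann*, Astérisque 346 (2012).
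- [We] R. Weissauer, *Exceptional poles of local L-functions for GSp(4) with respect to split Bessel models*, arXiv:1712.06370.
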